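\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\kk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\title{Multicolour Books from a Nearly Optimal Reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The book method for $r$-colour Ramsey numbers selects a monochromatic spine of size $t$ from an auxiliary set, the reservoir. Existing versions need a reservoir of size $\exp(\Omega(r^2t))$. We prove that $\exp(O(rt\log^2(2r)))$ vertices suffice for large $t$, which is optimal up to the logarithmic factors. We also improve the multinomial bound on $R(k_1,\ldots,k_r)$ exponentially in every direction in which no target exceeds three quarters of their sum. Both results follow from a local limit theorem: when no density increment is available, the codegrees are close to a mixture of Gaussian vectors.
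\end{abstract}

\section{Introduction}
Let $R(k_1,\ldots,k_r)$ be the smallest $N$ for which each $r$-colouring of $K_N$ has a $K_{k_i}$ in colour $i$ for some $i$, and write $R_r(k)$ in the diagonal case. For $\kk\in\R_{>0}^r$ put $B=\sum_ik_i$ and $H(\kk)=\sum_ik_i\log(B/k_i)$. Erd\H{o}s and Szekeres \cite{ES} proved that
\begin{equation}\label{eq:ES}
 R(\kk)\le\exp(H(\kk)),
\end{equation}
so that $R_r(k)\le r^{rk}$. This was improved exponentially by Campos, Griffiths, Morris and Sahasrabudhe \cite{CGMS} for $r=2$, and by Balister et al.\ \cite{BBCGHMST} for every $r$. Later work has concentrated on the dependence on $r$. After a first improvement by Narang and Tang \cite{NT}, Jo \cite{Jo} obtained a saving of order $k/(r\log^2(2r))$ in the exponent, and the revised paper of Yang and Mao \cite{YM} obtains $k/\log^2(2r)$.

These multicolour results all rest on a book theorem. Write $N_i(x)$ for the neighbourhood of $x$ in colour $i$, and let
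\[
 p_i(X,Y)=\min_{x\in X}\frac{|N_i(x)\cap Y|}{|Y|}.
\]
A \emph{book} in colour $i$ consists of a colour-$i$ clique $T$, the spine, and a page set $P\subseteq\bigcap_{x\in T}N_i(x)$. Given a reservoir $X$ and sets $Y_i$ with $p_i(X,Y_i)\ge p$, one seeks a spine of size $t$ in $X$ whose page set fills nearly a proportion $p^t$ of $Y_i$. The proofs in \cite{BBCGHMST,NT,YM,Jo} take up to $rt$ steps. Each step is only guaranteed to keep a proportion $\e^{-\Omega(r)}$ of the reservoir, so they need $\log|X|=\Omega(r^2t)$. Our first result removes this exponential loss at each step.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $r\ge2$ and $p,\delta\in(0,1]$, and let $t$ be sufficiently large in terms of $r,p,\delta$. Suppose that $X,Y_1,\ldots,Y_r$ are nonempty sets in an $r$-coloured complete graph, with $p_i(X,Y_i)\ge p$ for all $i$ and
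\[
 \log|X|\ge C\delta^{-1}rt\log(2r)\log(2/p).
\]
Then for some $i$ there is a book in colour $i$ with spine $T\subseteq X$ and page set $P\subseteq Y_i$ such that $|T|=t$ and $|P|\ge p^t\e^{-\delta t}|Y_i|$.
\end{theorem}

The hypotheses place no restriction on the colouring inside $X$, so one needs $|X|\ge R_r(t)\ge2^{\Omega(rt)}$; see \cite{Lefmann}. For fixed $\delta$ and $p$ of order $1/r$, the bound on $\log|X|$ is therefore optimal up to a factor $O(\log^2(2r))$.

A second choice of parameters in the same argument gives a bound on Ramsey numbers.

\begin{theorem}\label{thm:offdiag}
There is an absolute constant $c>0$ with the following property. Let $r\ge2$ and $\boldsymbol\alpha\in\R_{>0}^r$, put $A=\sum_i\alpha_i$, and suppose that $\alpha_{\max}\le3A/4$. Then
\[
 \limsup_{n\to\infty}\frac1n\log R(\lceil\alpha_1n\rceil,\ldots,\lceil\alpha_rn\rceil)
 \le H(\boldsymbol\alpha)-\frac{cA}{r}\log\frac{A}{\alpha_{\max}}.
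\]
\end{theorem}

Jo \cite{Jo} proved an exponential improvement in the smaller region $\alpha_{\max}<2\alpha_{\min}$. There our saving is larger by a factor $\Omega(r\log^3(2r))$. Vectors with one dominant coordinate are treated by Gupta, Ndiaye, Norin and Wei \cite{GNNW}. On the diagonal, the saving in Theorem~\ref{thm:offdiag} has order $k\log r$.

The natural goal in this area is a saving of order $rk$, and we do not reach it. The Ramsey argument supplies a reservoir with $\log|X|$ of order $rk\log r$ and tolerates $\delta$ of order $t/k$, whereas Theorem~\ref{thm:main} then asks for order $rk\log^2r$. Also, unlike the earlier results, ours use the regularity lemma and give no useful bound on how large $t$ or $n$ must be.

The codegrees into $Y_i$ form a positive semidefinite kernel on $X$. Balister et al.\ observed that the mixed moments of such kernels are nonnegative. Our main observation is that, on regular pairs, the \emph{cumulants} are again positive semidefinite kernels. The absence of a density increment bounds a single exponential moment, and positivity turns this into a bound on every cumulant. The codegrees are then almost Gaussian. Theorem~\ref{thm:main} follows from a union bound over the colours, and Theorem~\ref{thm:offdiag} from a robust version of \v{S}id\'ak's inequality \cite{Sidak}.

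The book algorithm follows the outline of \cite{BBCGHMST}, with different increments and a different potential. The induction on the whole target vector is taken from \cite{Jo}. Spines of unequal lengths, and colours without page sets, are used as in \cite{YM}.

\section{Cumulants and regularity}
All logarithms are natural. A \emph{Gram kernel} on a finite set $X$ is a function $\langle u(x),u(x')\rangle$, where $u$ maps $X$ to a Euclidean space. Products of Gram kernels are Gram kernels. A Gram kernel has nonnegative mean when its arguments are independent and identically distributed. Unless stated otherwise, $x$ and $x'$ are independent and uniform in $X$.

For a probability measure $W$ on $\R^r$ with finite moments, the cumulants $c_w$ are indexed by words $w=(j_1,\ldots,j_m)\in[r]^m$ and defined by
\begin{equation}\label{eq:mc}
 \int g_{j_1}\cdots g_{j_m}\,dW(g)=\sum_\pi\prod_{D\in\pi}c_{w|D},
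\end{equation}
where $\pi$ runs over the partitions of $[m]$. Thus $(c_j)$ is the mean and $(c_{jl})$ is the covariance matrix. Put
\[
 \phi_m(z)=\frac1{m!}\sum_{w\in[r]^m}c_wz_{j_1}\cdots z_{j_m}.
\]

\begin{lemma}\label{lem:limit}
For each $n$ in an infinite set, let $|X_n|\ge n$ and let $g=(g_1,\ldots,g_r)$ be a tuple of Gram kernels on $X_n$. Suppose that each moment of $|g(x,x')|$ is bounded uniformly in $n$. Then, along a subsequence, there are equipartitions of $X_n$ into at most $\log n$ parts with the following property. Let $W_n$ be the law of $g(x,x')$ conditional on the parts $C\ni x$ and $C'\ni x'$. Then $W_n$ converges in distribution, jointly with its moments, to a random probability measure $W$ whose cumulants satisfy
\begin{equation}\label{eq:pos}
 \E\,c_{w_1}\cdots c_{w_l}\ge0\qquad\text{for all words }w_1,\ldots,w_l.
\end{equation}
\end{lemma}

\begin{proof}
Truncate $g$, round it to a fine grid, and apply the multicolour form of Szemer\'edi's regularity lemma \cite{KS}. This gives an equipartition, with a bounded number of parts, in which almost all pairs of parts are regular for every value of the rounded function. Let the truncation level and the precision tend to infinity sufficiently slowly with $n$.

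Given $C,C'$, take independent samples $x_1,\ldots,x_m\in C$ and $x_1',\ldots,x_m'\in C'$. By the counting lemma, for fixed $m$ the vectors $g(x_a,x_b')$ are asymptotically independent with law $W_n$. Unconditionally, each pair $(x_a,x_b')$ is uniform in $X_n^2$. H\"older's inequality therefore bounds all moments of any monomial in these vectors. Hence the conditional expectation of such a monomial differs from its value under exact independence by an error tending to zero in every $L^q$ with $q<\infty$. We write $o(1)$ for such errors. The same moment bounds give tightness and uniform integrability, so a limit $W$ exists along a subsequence.

Write $g_j(x,x')=\langle u_j(x),u_j(x')\rangle$ and fix a word $w$ of length $m$. For a partition $\pi$ of $[m]$, let $\pi(a)$ be the block containing $a$, and put $\mu_\pi=(-1)^{|\pi|-1}(|\pi|-1)!$. Define
\[
 \kappa^C=\sum_\pi\mu_\pi\,\E\bigotimes_{a=1}^mu_{j_a}(x_{\pi(a)}),
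\]
with one independent sample from $C$ for each block. The inner product of the terms $\pi$ of $\kappa^C$ and $\pi'$ of $\kappa^{C'}$ involves $\prod_ag_{j_a}(x_{\pi(a)},x'_{\pi'(a)})$. Its conditional expectation factorises, up to $o(1)$, over the blocks of the common refinement $\pi\wedge\pi'$. By \eqref{eq:mc}, it equals $\sum_{\tau\le\pi\wedge\pi'}\prod_{D\in\tau}c_{w|D}(W_n)+o(1)$. Thus
\[
 \langle\kappa^C,\kappa^{C'}\rangle
 =\sum_\tau\Bigl(\sum_{\pi\ge\tau}\mu_\pi\Bigr)^2\prod_{D\in\tau}c_{w|D}(W_n)+o(1)
 =c_w(W_n)+o(1).
\]
The last step uses that $\mu_\pi$ is the M\"obius function of the partition lattice, so the inner sum vanishes unless $\tau$ has a single block. The left-hand side is a Gram kernel in $(C,C')$, and \eqref{eq:pos} follows.
\end{proof}

Positivity allows us to bound each cumulant by an exponential moment. Norms $\|\cdot\|_q$ in the next lemma refer to the randomness of $W$.

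\begin{lemma}\label{lem:size}
Let $W$ be as in Lemma~\ref{lem:limit}, and let $h\ge1$ and $s>0$. Suppose that
\begin{equation}\label{eq:mgf}
 \E\int\exp\Bigl(\frac s2\sum_{j\in U}g_j\Bigr)dW\le\e^{2h|U|}\qquad(U\subseteq[r]).
\end{equation}
Let $U\ne\emptyset$ and $b=\lceil h|U|\rceil$. Then, for all fixed complex numbers $\eps_w$ with $|\eps_w|\le1$,
\begin{equation}\label{eq:size}
 \Bigl\|\frac1{m!}\sum_{w\in U^m}\eps_wc_w\Bigr\|_{2b}\le11h|U|(2/s)^m.
\end{equation}
Moreover, for $\varrho>0$,
\begin{equation}\label{eq:sup}
 \E\sup_{z\in\mathbb C^r,\ |z|_\infty\le\varrho}|\phi_m(z)|\le20hr(4\varrho/s)^m.
\end{equation}
Almost surely, $\int\e^{z\cdot g}dW=\exp\sum_m\phi_m(z)$ whenever $|z|_\infty<s/8$ and $\sum_j|\operatorname{Re}z_j|<s/2$.
\end{lemma}

\begin{proof}
Put $S=\frac s2\sum_{j\in U}g_j$. By \eqref{eq:mc} and \eqref{eq:pos}, $\E\int S^NdW\ge0$ for every $N$. The odd moments of the negative part of $S$ are therefore at most those of the positive part. It follows that $\E\int\e^{|S|}dW<\infty$, and that $\E\int S^NdW\le N!\,\e^{2h|U|}$.

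Take $N=2bm$ in \eqref{eq:mc} and keep only the partitions into $2b$ blocks of size $m$. All other terms have nonnegative expectation, so
\[
 \frac{\E\,\phi_m(\tfrac s2\mathbf1_U)^{2b}}{(2b)!}\le\e^{2h|U|}.
\]
Since $2b\le4h|U|$ and $4\e<11$, this proves \eqref{eq:size} when every $\eps_w=1$. The general case follows by expanding the $2b$th power and using \eqref{eq:pos} term by term.

The function $|\phi_m|^{2b}$ is subharmonic in each variable. By the Poisson formula, its supremum over $|z|_\infty\le\varrho$ is at most $3^r$ times its average over the torus $|z_j|=2\varrho$. Applying \eqref{eq:size} with $U=[r]$ gives \eqref{eq:sup}. In particular, $\sum_m\phi_m$ converges almost surely on $|z|_\infty\le s/8$. Also $\int\e^{s|g_j|/2}dW<\infty$ almost surely, so $\int\e^{z\cdot g}dW$ is analytic where $\sum_j|\operatorname{Re}z_j|<s/2$. The last assertion holds near the origin, and hence throughout the stated convex domain.
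\end{proof}

We shall also need a lower bound on the probability that an almost Gaussian vector lies in a cube.

\begin{lemma}\label{lem:box}
For every $V>0$ there is $\eta\in(0,1)$ with the following property. Let $g$ be a random vector in $\R^r$, and let $\varrho>0$ satisfy $\varrho^{10}\ge r/\eta$. Suppose that, for real $z$ with $|z|_\infty\le\varrho$,
\[
 \E\,\e^{\ii z\cdot g}=\exp\bigl(-\tfrac12z^{\mathsf T}\Sigma z-\ii Q(z)+\eps(z)\bigr).
\]
Here $\Sigma$ is positive semidefinite with all $\Sigma_{jj}\le V$, the real cubic form $Q$ has coefficients of total absolute value at most $\eta$, and $|\eps(z)|\le\eta$. Then $\Pp(|g|_\infty<1)\ge\eta^r$.
\end{lemma}

\begin{proof}
Fix a nonzero smooth even function $\omega\ge0$, supported in $[-\frac12,\frac12]$, with $\widehat\omega\ge0$. Let $\xi$ be the probability density proportional to $\widehat\omega(u)\omega(u/\varrho)$, and put $f(x)=\int\e^{\ii ux}\xi(u)\,du$. Then $f$ is a positive multiple of the convolution of $\omega$ with $\varrho\widehat\omega(\varrho\,\cdot)$. Since $\widehat\omega$ decays rapidly, there is an absolute constant $C$ such that
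\[
 0\le f\le1,\qquad f(x)\le C\varrho^{-10}\quad(|x|\ge1),\qquad\int|u|^3\xi(u)\,du\le C.
\]
In particular, $\int\e^{-Vu^2/2}\xi(u)\,du\ge a$ for some $a>0$ depending only on $V$.

Let $\gamma$ be a centred Gaussian vector with covariance $\Sigma$. For $U\subseteq[r]$ put
\[
 Z_U=\E\prod_{l\in U}f(\gamma_l)=\int_{\R^U}\e^{-z^{\mathsf T}\Sigma z/2}\prod_{l\in U}\xi(z_l)\,dz,
\]
and let $\pi_U$ be the probability measure proportional to the integrand. For $j\notin U$, put $\chi(u)=\E\,\e^{\ii u\gamma_j}\prod_{l\in U}f(\gamma_l)$. As $f\ge0$, we have $|\chi(u)|\le Z_U$. The symmetry $z\mapsto-z$ gives
\[
 \chi(u)=\e^{-\Sigma_{jj}u^2/2}Z_U\,\E_{\pi_U}\cosh\bigl(u(\Sigma z)_j\bigr)\ge\e^{-Vu^2/2}Z_U.
\]
Hence $Z_{U\cup\{j\}}=\int\xi\chi\ge aZ_U$. Moreover, the density of $z_j$ under $\pi_{U\cup\{j\}}$ is $\xi\chi/Z_{U\cup\{j\}}\le\xi/a$. By the inequality of arithmetic and geometric means, $\E_{\pi_U}|Q|\le C\eta/a$ for every $U$. Consequently, if $\eta$ is small enough,
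\[
 \E\prod_{l\in U}f(g_l)=Z_U\,\E_{\pi_U}\e^{-\ii Q+\eps}\in\bigl[\tfrac12Z_U,\tfrac32Z_U\bigr].
\]
Finally, the indicator of $|g|_\infty<1$ is at least
\[
 \prod_lf(g_l)-C\varrho^{-10}\sum_j\prod_{l\ne j}f(g_l).
\]
The expectation of this expression is at least $(\frac12-2C\eta/a)Z_{[r]}\ge a^r/4\ge\eta^r$ for small $\eta$.
\end{proof}

\section{The correlation lemma}
Call a pair $(\sigma,s)$ \emph{admissible} if either
\begin{enumerate}
\item[(i)] $\sigma=1/(1000\log(2r))$ and $s\ge1000\log(2r)$, or
\item[(ii)] $\sigma\ge1$ and $s\ge K(\sigma)r$,
\end{enumerate}
where $K(\sigma)\ge1000$ is sufficiently large in terms of $\sigma$ alone. In both cases $h=\sigma s^2$ satisfies $h\ge s$.

Let $I\subseteq[r]$. For $j\in I$, let $Y_j$ be a finite set, and for each $x\in X$ let $A_j(x)\subseteq Y_j$ have size exactly $p_j|Y_j|>0$. For nonempty $Y'\subseteq Y_j$ put
\[
 a_j(x,Y')=\frac{|A_j(x)\cap Y'|}{p_j|Y'|}-1.
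\]
Given positive $\alpha_j,\delta_j$ and $\Lambda$, call this system \emph{stable} if
\begin{equation}\label{eq:stable}
 \Pp_x\bigl(a_j(x,Y_j')\ge\lambda_j\alpha_j\text{ for all }j\in U\bigr)
 \le\exp\Bigl(-s\sum_{j\in U}\Bigl(\lambda_j-\frac1{\delta_j}\log\frac{|Y_j|}{|Y_j'|}\Bigr)\Bigr)
\end{equation}
for all $U\subseteq I$, all nonempty $Y_j'\subseteq Y_j$ and all $\lambda_j\in[0,\Lambda]$.

\begin{lemma}\label{lem:corr}
Let $(\sigma,s)$ be admissible, let $M\ge2$, and let $n$ be sufficiently large in terms of $r,\sigma,s,M$. Suppose that $|X|\ge n$ and that the system is stable with $\Lambda=n/M$. Suppose also that, for $j\in I$,
\[
 p_j,\delta_j\in[1/M,1],\qquad n\alpha_j\in[1/M,M],\qquad\log(1/p_j)\le\sigma s\delta_j.
\]
Then
\[
 \Pp\bigl(a_j(x',A_j(x))>-2\alpha_j\text{ for all }j\in I\bigr)\ge\e^{-s}.
\]
\end{lemma}

\begin{proof}
Suppose there are counterexamples with $n\to\infty$; we may assume that $I$ is fixed. Write $a_j(x,y)$ for $a_j(x,\{y\})$. For $j\in I$ put
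\[
 g_j(x,x')=\alpha_j^{-1}a_j(x',A_j(x))=\alpha_j^{-1}\E_{y\in Y_j}a_j(x,y)a_j(x',y),
\]
and put $g_j=0$ otherwise. These are Gram kernels. Taking $Y_j'=A_j(x)$ in \eqref{eq:stable} gives
\begin{equation}\label{eq:tail}
 \Pp(g_j\ge\lambda_j\text{ for all }j\in U)\le\exp\Bigl(h|U|-s\sum_{j\in U}\lambda_j\Bigr)
 \qquad(0<\lambda_j\le n/M).
\end{equation}
Since $g_j\le M^2n$, the positive part of $g_j$ has bounded moments. So does the negative part, because the odd moments of $g_j$ are nonnegative. Let $W$ be given by Lemma~\ref{lem:limit}. For fixed $L$ and large $n$, summing \eqref{eq:tail} over the integer parts of the $g_j$ gives
\[
 \E\exp\Bigl(\frac s2\sum_{j\in U}\min\{g_j,L\}\Bigr)\le(2\e^{h+s/2})^{|U|}\le\e^{2h|U|}.
\]
Letting $n$ and then $L$ tend to infinity proves \eqref{eq:mgf}. The set $\Omega=(-2,\infty)^r$ is open, so it suffices to prove that $\E\,W(\Omega)>\e^{-s}$.

\medskip\noindent\emph{The mean of $W$.} We first show that
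\begin{equation}\label{eq:mean}
 \Pp(|c_j|>1/2)\le2\e^{2-s/2}.
\end{equation}
Fix $j\in I$ and omit it from the notation. Let $X'\subseteq X$ and $Y'\subseteq Y$ have densities $\mu\ge1/n$ and $\nu\ge n^{-2}$. Integrating \eqref{eq:stable} over $\lambda$, and using $a\le M$ beyond $\lambda=n/M$, we obtain
\begin{equation}\label{eq:avg}
 \E_{x\in X'}a(x,Y')\le\alpha\Bigl(\frac{1+\log(1/\mu)}s+\frac{\log(1/\nu)}\delta+o(1)\Bigr).
\end{equation}
For a part $C$ of the equipartition, put $d_C(y)=\E_{x\in C}a(x,y)\in[-1,M]$. This function has mean zero, and the mean of $W_n$ in the present coordinate is $\E_yd_Cd_{C'}/\alpha$. Call $C$ \emph{heavy} if $\E_yd_C^2>\alpha/2$. Let $X'$ be the union of the heavy parts, and suppose that its density $\mu$ is positive. By Cauchy--Schwarz, \eqref{eq:mean} will follow once $\mu\le\e^{2-s/2}$.

Every part has density at least $1/(2\log n)$. By \eqref{eq:avg}, each set $\{y:d_C(y)>n^{-0.9}\}$ has density less than $n^{-2}$. Let $F$ be the union of these sets. Let $d$ and $d^{(2)}$ be the averages of $d_C$ and $d_C^2$ over the heavy parts, weighted by size. Put
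\[
 Y^-=\{y:d(y)<-n^{-0.8}\},\qquad D=-\E_y\,d\,\mathbf1_{Y^-}.
\]
Outside $F\cup Y^-$, every heavy part has $|d_C|\le n^{-0.7}$. Outside $F$ we always have $d_C^2\le2n^{-0.9}-d_C$, so $d^{(2)}\le-(1+2n^{-0.1})d$ on $Y^-\setminus F$. The set $F$ contributes $o(\alpha)$ to $\E_yd^{(2)}$. Hence
\[
 \alpha/2\le\E_yd^{(2)}\le(1+2n^{-0.1})D+o(\alpha).
\]
Since $d$ has mean zero, $D=\E_y\,d\,\mathbf1_{Y\setminus Y^-}=O(n^{-0.9})$. Thus $Y^-$ has density at most $n^{0.8}D=o(1)$. Now \eqref{eq:avg}, with $Y'=Y\setminus Y^-$, gives
\[
 D\le\alpha\bigl((1+\log(1/\mu))/s+o(1)\bigr).
\]
The two estimates imply $\mu\le\e^{2-s/2}$ for large $n$, which proves \eqref{eq:mean}.

\medskip\noindent\emph{Case} (i). Put $u=2\log(2r)<s/8$, and let $\mathbf e_j$ be the $j$th basis vector. By \eqref{eq:size} with $U=\{j\}$, the sum $\sum_{m\ge2}\phi_m(-u\mathbf e_j)$ has $L^{2\lceil h\rceil}$-norm at most $88\sigma u^2$. Except with probability $\e^{-2h}$, it is therefore at most $240\sigma u^2\le\log(2r)$. In that event, Markov's inequality gives
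\[
 W(g_j-c_j\le-1)\le\e^{-u+\log(2r)}=\frac1{2r}.
\]
With probability at least $1/2$, this and $|c_j|\le1/2$ hold for every $j$. Hence $\E\,W(\Omega)\ge1/4>\e^{-s}$.

\medskip\noindent\emph{Case} (ii). Let $\eta$ be given by Lemma~\ref{lem:box} for $V=240\sigma$, and put $\varrho=s^{1/5}$. We check the hypotheses of that lemma for the centred version of $W$. By \eqref{eq:size} with $U=\{j\}$, we have $\Pp(c_{jj}>V)\le\e^{-2h}$. For the cubic term, apply \eqref{eq:size} with $U=[r]$ to each of the $2^{r^3}$ choices of signs. Since $2b\ge2\sigma s^2r\ge r^3$, this gives
\[
 \Bigl\|\frac16\sum_{w\in[r]^3}|c_w|\Bigr\|_{2b}\le2^{r^3/(2b)}\cdot\frac{88hr}{s^3}\le\frac{176\sigma r}s.
\]
By \eqref{eq:sup}, the remaining terms satisfy
\[
 \E\sup_{|z|_\infty\le\varrho}\sum_{m\ge4}|\phi_m(z)|=O(\sigma r\varrho^4/s^2)=O(\sigma r/s).
\]
Also $\varrho^{10}=s^2\ge r/\eta$. If $K(\sigma)$ is large enough, then with probability at least $1/2$ Lemma~\ref{lem:box} applies and all $|c_j|\le1/2$. Hence $\E\,W(\Omega)\ge\eta^r/2>\e^{-s}$.
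\end{proof}

\section{The book lemma}
We prove a version of Theorem~\ref{thm:main} in which the parameters depend on the colour, and only the colours in $I$ have page sets.

\begin{theorem}\label{thm:book}
Let $(\sigma,s)$ be admissible, let $M\ge2$, and let $n$ be sufficiently large in terms of $r,\sigma,s,M$. Let $I\subseteq[r]$, and let $t_1,\ldots,t_r$ be positive integers with sum at least $n/M$. For $i\in I$, suppose that
\[
 t_i/n\in[1/M,M],\qquad p_i,\delta_i\in[1/M,1],\qquad\log(2/p_i)\le\sigma s\delta_i.
\]
Let $X$ and $Y_i$ $(i\in I)$ be nonempty sets in an $r$-coloured complete graph, with
\[
 p_i(X,Y_i)\ge p_i\quad(i\in I),\qquad\log|X|\ge27s\sum_{i=1}^rt_i.
\]
Then, for some $i\in[r]$, the set $X$ contains a colour-$i$ clique $T$ of size $t_i$. If $i\in I$, then $T$ has at least $p_i^{t_i}\e^{-25\delta_it_i}|Y_i|$ common colour-$i$ neighbours in $Y_i$.
\end{theorem}

\begin{proof}
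We maintain subsets $X$ and $Y_i$ of the original sets, and cliques $T_i$ that are initially empty. Every vertex of $T_i$ is joined in colour $i$ to the current reservoir $X$ and, if $i\in I$, to the current $Y_i$. We stop as soon as some $|T_i|=t_i$. For $i\in I$, define from the current sets
\[
 \ell_i=\frac{p_i(X,Y_i)}{p_i},\qquad\kappa_i=\ell_i-1+\delta_i,\qquad
 v_i=\frac{\delta_i}{\kappa_i},\qquad\alpha_i=\frac{\kappa_i}{8\ell_iv_it_i}.
\]
Initially $0<v_i\le1$, and we shall keep $0<v_i\le3/2$. This implies $\ell_i\ge1-\delta_i/3$. We also have $v_i\ge\delta_ip_i$, since densities are at most $1$. There is therefore an $M'$, depending only on $M$, such that throughout the process
\[
 n\alpha_i\in[1/M',M'],\qquad p_i(X,Y_i),\,\delta_i\ge1/M',\qquad n/M'\le8v_it_i.
\]
Restricting $X$ cannot increase $v_i$. If $p_i(X,Y_i)$ is multiplied by at least $1+\lambda\alpha_i$, then $v_i$ is divided by at least $1+\lambda/(8v_it_i)$. For $0\le\lambda\le n/M'$ this lowers $v_i$ by at least $\lambda/(16t_i)$. For $\lambda=-2$ it raises $v_i$ by at most $1/(2t_i)$.

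At each stage choose sets $A_i(x)\subseteq N_i(x)\cap Y_i$ of size $p_i(X,Y_i)|Y_i|$. Consider the resulting system, with $\Lambda=n/M'$.

Suppose first that it is not stable. Take a violation of \eqref{eq:stable} with $U$ minimal. Then $U\ne\emptyset$, and $\log(|Y_j|/|Y_j'|)<\delta_j\lambda_j$ for every $j\in U$, since otherwise $j$ could be removed from $U$. We \emph{boost}: replace $Y_j$ by $Y_j'$ for $j\in U$, and replace $X$ by the set of vertices in the event in \eqref{eq:stable}. This lowers $\log|X|$ by at most $s\sum_{j\in U}\lambda_j$. For $j\in U$, it multiplies the density in colour $j$ by at least $1+\lambda_j\alpha_j$. Each boost makes some $Y_j$ strictly smaller, so there are finitely many.

Suppose instead that the system is stable. By Lemma~\ref{lem:corr}, there are $x\in X$ and $X'\subseteq X$, with $|X'|\ge\e^{-s}|X|$, such that
\[
 p_i(X',A_i(x))\ge(1-2\alpha_i)p_i(X,Y_i)\qquad(i\in I).
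\]
Let $i$ be a most frequent colour from $x$ to $X'\setminus\{x\}$. We \emph{extend}: add $x$ to $T_i$, replace $X$ by $X'\cap N_i(x)$, and replace $Y_i$ by $A_i(x)$ if $i\in I$. The reservoir keeps at least $(\e^{-s}|X|-1)/r\ge\e^{-2s}|X|$ vertices. The set $Y_i$ keeps a proportion at least $p_i\e^{-\delta_i}$.

Only the extensions in colour $i$ can raise $v_i$, and together they raise it by at most $1/2$. So $v_i\le3/2$ throughout. As $v_i$ stays positive, the values $\lambda_i$ used in all the boosts have sum at most $24t_i$. In total, $\log|X|$ therefore falls by at most $26s\sum_it_i$. The reservoir always has at least $\exp(s\sum_it_i)\ge n$ vertices, which justifies each use of Lemma~\ref{lem:corr}. Hence some spine $T_i$ is completed. If $i\in I$, then $Y_i$ has lost a factor at most $\e^{24\delta_it_i}$ in boosts and at most $(\e^{\delta_i}/p_i)^{t_i}$ in extensions.
\end{proof}

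\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:book} with $I=[r]$, $n=t_i=t$, $p_i=p$ and $\delta_i=\delta/25$. Use the admissible pair of type (i) with $s=25000\,\delta^{-1}\log(2r)\log(2/p)$.
\end{proof}

\section{Proof of the Ramsey bound}
\begin{proof}[Proof of Theorem~\ref{thm:offdiag}]
Fix the absolute constants and parameters
\[
 \sigma=10^7,\qquad\eps=\frac1{2\cdot10^6K(\sigma)},\qquad s=K(\sigma)r,\qquad
 L=\log\frac A{\alpha_{\max}},\qquad\rho=\frac{\eps L}r.
\]
Note that $\log(4/3)\le L\le\log r$. Let $n$ be large, and put $B_0=\sum_i\lceil\alpha_in\rceil$. For positive integer vectors $\kk$ with $k_i\le\lceil\alpha_in\rceil$ for all $i$, we prove by induction on $B=\sum_ik_i$ that
\begin{equation}\label{eq:ind}
 R(\kk)-1\le\exp\bigl(H(\kk)-\rho\max\{B-0.9B_0,0\}\bigr).
\end{equation}
The theorem then follows with $c=\eps/10$.

If $B\le0.9B_0$, then \eqref{eq:ind} follows from \eqref{eq:ES}. It is trivial if some $k_i=1$. Otherwise put $q_i=k_i/B$ and $H=H(\kk)$. For large $n$ we have $q_i\le0.84$ and $\log(1/q_i)\ge L/2$. In particular,
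\begin{equation}\label{eq:rhoB}
 \rho B\le2\eps H/r.
\end{equation}
Suppose that a colouring on a set $V$ of $N$ vertices avoids all the targets, and that $N$ exceeds the right-hand side of \eqref{eq:ind}. Then $\log N\ge H/2$.

For $1\le t<k_i$,
\[
 H(\kk)-H(\kk-t\mathbf e_i)=\int_0^t\log\frac{B-u}{k_i-u}\,du\ge t\log\frac1{q_i}+\frac{(1-q_i)t^2}{2k_i}.
\]
The page set of a colour-$i$ book with spine of size $t$ avoids the targets $\kk-t\mathbf e_i$. By the induction hypothesis, its size is less than
\begin{equation}\label{eq:ceiling}
 Nq_i^t\exp\Bigl(\rho t-\frac{t^2}{13k_i}\Bigr).
\end{equation}
We shall construct a book that violates this bound.

Taking $t=1$ in \eqref{eq:ceiling} shows that $|N_i(x)|\le(1+2\rho)q_iN$ for all $x$ and $i$. The degrees at $x$ sum to $N-1$. Hence the deficiencies $d_i(x)=\max\{1-|N_i(x)|/(q_iN),0\}$ satisfy $\sum_iq_id_i(x)\le3\rho$. Round each deficiency up to a multiple of $\rho$. The number of resulting vectors is bounded independently of $n$. So there are a set $X$ and numbers $d_i\ge0$ such that
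\[
 \log|X|\ge H/3,\qquad\sum_iq_id_i\le4\rho,\qquad p_i(X,V)\ge q_i(1-d_i).
\]
Define
\[
 \delta_i=\frac{2\eps\log(1/q_i)}r\ge\rho,\qquad\theta_i=400(\delta_i+d_i),\qquad I=\{i:\theta_i\le1/4\}.
\]
For $i\in I$ put $t_i=\lceil\theta_ik_i\rceil$, $p_i=q_i(1-d_i)$ and $Y_i=V$. For $i\notin I$ put $t_i=k_i$.

We check the hypotheses of Theorem~\ref{thm:book}. By \eqref{eq:rhoB}, $\sum_i\theta_ik_i\le4000\eps H/r$. Therefore
\[
 27s\sum_it_i\le27s\Bigl(4\sum_i\theta_ik_i+r\Bigr)\le H/3\le\log|X|.
\]
For $i\in I$, since $q_i\le0.84$ and $d_i\le1/2$,
\[
 \log(2/p_i)\le\log(4/q_i)\le10\log(1/q_i)=\sigma s\delta_i.
\]
Also $\sum_it_i\ge\rho B$, and $i\in I$ implies $\rho\le\delta_i\le1$ and $q_i\ge\e^{-r/(2\eps)}$. The remaining hypotheses thus hold for some $M$ depending only on $r$ and $\boldsymbol\alpha$, and $t_i<k_i$ for $i\in I$.

Theorem~\ref{thm:book} now gives a colour-$i$ clique of size $t_i$. We must have $i\in I$, since the colouring avoids the targets. The page set of this clique has size at least
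\[
 Nq_i^{t_i}\exp\bigl(-(2d_i+25\delta_i)t_i\bigr).
\]
But $t_i/(13k_i)\ge\theta_i/13\ge2d_i+25\delta_i+\rho$, so this contradicts \eqref{eq:ceiling}. The induction is complete.
\end{proof}

\end{document}
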